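\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\conv}{conv}

\title[The coefficients of Harnack curves]{Newton's inequalities, the
Monge--Amp\`ere equation, and the coefficients of Harnack curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P25; Secondary 14M25, 26C10, 82B20}
\keywords{Harnack curve, amoeba, log-concavity, dimer model, Newton polygon,
Monge--Amp\`ere measure}

\begin{document}

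\begin{abstract}
Harnack polynomials play the part of real-rooted polynomials in two variables,
and they include the characteristic polynomials of bipartite dimer models on a
torus. We study the problem of describing their coefficients, for an arbitrary
Newton polygon. We prove that the absolute values of the coefficients are
strictly log-concave as a function on the two-dimensional lattice, and that
every monomial is the largest one on a region whose area is bounded below by an
absolute constant. We then determine which arrays of coefficients occur, up to
an error in their logarithms of the order of the perimeter of the polygon. They
are the arrays $e^{-\psi(\alpha)}$, where $\psi$ is convex and
$\det D^2\psi\geq\pi^2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The coefficients of a polynomial whose roots are real and negative have been
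studied since Newton, who found that they form a strictly log-concave sequence.
A complete description came in the 1950's, when Aissen, Schoenberg and Whitney
\cite{ASW} identified these sequences as the finite P\'olya frequency sequences.

In two variables, the corresponding role is played by the \emph{Harnack
polynomials}. They define the real curves of Harnack's extremal type in toric
surfaces, which were singled out by Mikhalkin \cite{Mikhalkin}, and they are the
real polynomials whose amoebas have the largest possible area \cite{MR}. Kenyon,
Okounkov and Sheffield \cite{KOS} showed that one obtains a Harnack polynomial by
counting the perfect matchings of a bipartite graph on a torus according to their
homology classes. Conversely, every nonsingular Harnack curve comes from such a
graph \cite{KO,BCT}.

Recently Nisse \cite{Nisse} took up the problem of describing the coefficients of
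Harnack polynomials. He gave the rule for their signs, and characterized the
coefficients when the Newton polygon has lattice width at most two or has a single
interior lattice point. He also showed that conditions along lattice lines cannot
suffice in general. The problem was left open for all other polygons. The
Harnack curves with a given polygon can be parametrized \cite{KO,Olarte}, but the
parameters include areas of holes in the amoeba, which depend transcendentally on
the coefficients.

In this paper we treat all polygons. Let $f=\sum a_\alpha z^\alpha$ be a Harnack
polynomial with Newton polygon $\Delta$, and put $c_\alpha=|a_\alpha|$. Our first
result, Theorem~\ref{concave}, is a two-dimensional form of Newton's
inequalities: if a lattice point $\alpha$ is a convex combination
$\sum t_i\beta_i$ of other lattice points of $\Delta$, then
\[
c_\alpha>\prod_i c_{\beta_i}^{\,t_i}.
\]
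In particular, the homology class of a random perfect matching on a torus has a
log-concave distribution.

In one variable, the ratio $c_k^2/c_{k-1}c_{k+1}$ can be as close to $1$ as we
like. In two variables, flatness in one direction forces curvature in the other.
Theorem~\ref{area} says that, in logarithmic coordinates, each monomial of $f$ is
the largest one on a region of area at least $1/1200$, whatever $f$ and $\Delta$
may be.

On a large scale we find the sharp form of this principle, and we show that it is
the only constraint. By Theorem~\ref{profile}, the arrays $(-\log c_\alpha)$ are
the restrictions to the lattice of the convex functions $\psi$ on $\Delta$ with
\[
\det D^2\psi\geq \pi^2
\]
in the weak sense, up to an error of the order of the perimeter of $\Delta$. On
the dilated polygon $n\Delta$, the function $\psi$ has size of order at least
$n^2$ and the error is $O(n)$. This solves the coefficient problem to leading
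order for every polygon. We do not obtain an exact list of inequalities cutting
out the Harnack polynomials, and we have not tried to optimize the constant
$1/1200$. Table~\ref{comparison} compares the two settings.

\begin{table}[h]
\begin{tabular}{|p{5.4cm}|p{6.2cm}|}
\hline
{\bf Negative real roots} & {\bf Harnack polynomials}\\
\hline
$\log c_k$ is strictly concave on $\Z$ & $\log c_\alpha$ is strictly concave on $\Z^2$\\
\hline
Each monomial is largest on an interval, which may be very short &
Each monomial is largest on a region of area at least $1/1200$\\
\hline
Limits of $-n^{-2}\log c_k$ in degree $n$: convex functions &
Limits of $-n^{-2}\log c_\alpha$ on $n\Delta$: convex functions with
$\det D^2\psi\geq\pi^2$\\
\hline
\end{tabular}
\vspace{.3cm}
\caption{One variable and two variables}
\label{comparison}
\end{table}

Like the classical proof of Newton's inequalities, our argument differentiates
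until only a few coefficients remain. Speyer \cite{Speyer} obtained concavity
conditions in a similar spirit for the coefficients of Vinnikov curves. The
necessary form of Rolle's theorem is stated as Conjecture 22.1 of \cite{Nisse},
where it is proved in certain cases of lattice width two and three, so we include
a proof. The constant $\pi^2$ comes from the work of Passare and Rullg\aa rd
\cite{PR}, and from the Monge--Amp\`ere equation for the dimer surface tension
in \cite{KOS}. Log-concavity is what lets us pass from the surface tension to
each individual coefficient.

The paper is arranged as follows. Section~\ref{review} collects the facts that we
quote about amoebas and Harnack curves. In Section~\ref{cutting} we show how to
cut down the Newton polygon of a Harnack polynomial. We prove log-concavity in
Section~\ref{newton} and the area bound in Section~\ref{cells}. In
Section~\ref{arrays} we determine the coefficient arrays. Section~\ref{examples}
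compares our constants with a few examples.

\section{Harnack polynomials and their amoebas}\label{review}

Let $f=\sum a_\alpha z^\alpha$ be a Laurent polynomial in $z=(z_1,z_2)$ with real
coefficients. Its \emph{Newton polygon} $\Delta$ is the convex hull of its
support, and we assume that $\Delta$ is two-dimensional. We always write
$c_\alpha=|a_\alpha|$. Reading the coefficients along a lattice line gives a
\emph{line polynomial} in one variable, which we normalize to have nonzero
constant term. If the line contains an edge of $\Delta$, we speak of an
\emph{edge polynomial}.

The \emph{amoeba} $\mathcal A_f$ is the image of $\{f=0\}\subset(\C^*)^2$ under
$\Log(z)=(\log|z_1|,\log|z_2|)$. The \emph{Ronkin function} $N_f(y)$ is the mean
of $\log|f|$ over the torus $\Log^{-1}(y)$. It is convex, and it is affine on each
component of $\R^2\setminus\mathcal A_f$. Its gradient there is a lattice point
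$\alpha\in\Delta$, called the \emph{order} of the component, whose coordinates are
the winding numbers of $f$ around the two coordinate circles of the torus. There
is at most one component $E_\alpha$ of each order. It is convex, and it is bounded
exactly when $\alpha$ is interior to $\Delta$; see \cite{FPT,PR}. We call the
bounded components \emph{holes}, and set $E_\alpha=\emptyset$ if the order $\alpha$
does not occur.

The \emph{Monge--Amp\`ere measure} of a convex function $u$ is
$\MA(u)(B)=\Area(\partial u(B))$, where $\partial u$ is the subdifferential. We
use two standard properties \cite[Chapter 2]{Figalli}. First, locally uniform
convergence of convex functions implies weak convergence of their measures.
Second, there is the \emph{comparison principle}: if $u$ and $v$ are continuous
convex functions on $\Delta$, if $\MA(u)\leq\MA(v)$ on an open set
$\Omega\subset\Delta$, and if $u\geq v$ on $\partial\Omega$, then $u\geq v$ on
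$\Omega$.

Let $\lambda$ denote Lebesgue measure. By \cite{PR}, the measure $\MA(N_f)$ is
supported on $\mathcal A_f$, has total mass $\Area(\Delta)$, and is at least
$\pi^{-2}\lambda$ on $\mathcal A_f$. Hence the three conditions in the next
definition are equivalent.

\begin{definition}\label{harnack}
The real polynomial $f$ is \emph{Harnack} if
$\Area(\mathcal A_f)=\pi^2\Area(\Delta)$; equivalently, if
$\MA(N_f)=\pi^{-2}\lambda|_{\mathcal A_f}$; equivalently, if
$\MA(N_f)\leq\pi^{-2}\lambda$. It is \emph{regular} if, in addition, its curve is
nonsingular and its edge polynomials have simple roots.
\end{definition}

By \cite{MR}, these are the polynomials whose real curves are Harnack curves in
the topological sense of \cite{Mikhalkin}, with isolated real double points
allowed. The class is preserved by affine automorphisms of $\Z^2$, and by
multiplying $f$, $z_1$ or $z_2$ by a nonzero real number.

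\begin{proposition}[\cite{Mikhalkin,MR,KO,Olarte}]\label{facts}
Fix the Newton polygon $\Delta$.
\begin{enumerate}
\item The roots of each edge polynomial of a Harnack polynomial are real and of
one sign.
\item A Harnack curve is nonsingular if and only if $E_\alpha\neq\emptyset$ for
every interior lattice point $\alpha$. In this case the compact ovals of the real
curve in $(\R^*)^2$ correspond bijectively to the holes, and $\Log$ maps each oval
homeomorphically onto the boundary of its hole.
\item The regular Harnack polynomials are open in $\R^{\Delta\cap\Z^2}$ and dense
among the Harnack polynomials.
\end{enumerate}
\end{proposition}

The rule of signs comes from the dimer realization of Harnack curves and the sign
formula of \cite{KOS}.

\begin{proposition}[{\cite[Theorem 3.2(i)]{Nisse}}]\label{signs}
Let $f$ be a regular Harnack polynomial. After replacing $f$ by one of the
polynomials $\pm f(\pm z_1,\pm z_2)$, the coefficient $a_{(i,j)}$ is nonzero and has
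sign $(-1)^{ij+i+j}$ for every lattice point $(i,j)\in\Delta$.
\end{proposition}

The following consequence of the parametrization of Harnack curves is used only in
Section~\ref{arrays}. It is due to Kenyon and Okounkov for plane curves of a given
degree, and to Olarte in general.

\begin{theorem}[\cite{KO,Olarte}]\label{moduli}
Let $\Delta$ have $g$ interior lattice points. Assign positive numbers $c_\beta$
to its boundary lattice points, so that along each edge they are the coefficients
of a polynomial with only real roots. Then there is a continuous family
$(f_A)_{A\in\R_{\geq0}^g}$ of Harnack polynomials with polygon $\Delta$, whose
boundary coefficients are $\pm c_\beta$, such that $\Area(E_\alpha)=A_\alpha$ for
every interior $\alpha$.
\end{theorem}

We record two simple consequences of the definitions. For a fixed polygon, the
first is \cite[Lemma 21.2]{Nisse}.

\begin{lemma}\label{closed}
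Suppose that Harnack polynomials $f_n$, with supports in a fixed finite set,
converge to a polynomial $f$ whose Newton polygon is two-dimensional. Then $f$ is
Harnack.
\end{lemma}

\begin{proof}
Mahler measure is continuous in the coefficients when the degree is bounded
\cite{Boyd}. So $N_{f_n}\to N_f$ pointwise, and by convexity locally uniformly.
The inequality $\MA(N_{f_n})\leq\pi^{-2}\lambda$ passes to the limit.
\end{proof}

\begin{lemma}\label{four}
If $x\in\R_{>0}^2$ and $\Log x\in E_\alpha$, then $z^{-\alpha}f(z)$ has the same
sign at the four points $(\pm x_1,\pm x_2)$.
\end{lemma}

\begin{proof}
The function $z^{-\alpha}f$ has a continuous argument $\theta$ on the torus through
$x$. Since $f$ is real, $\theta(z)+\theta(\bar z)$ takes values in $2\pi\Z$, so it
is constant. Thus $\theta$ has the same value at all four real points.
\end{proof}

\section{Cutting the Newton polygon}\label{cutting}

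For a real affine function $\ell$ on $\R^2$, put
$\ell(D)f=\sum\ell(\alpha)a_\alpha z^\alpha$. In one variable, the next statement
is a theorem of Laguerre.

\begin{proposition}\label{rolle}
Let $f$ be Harnack and let $\ell\geq0$ on $\Delta$. If the Newton polygon of
$\ell(D)f$ is two-dimensional, then $\ell(D)f$ is Harnack.
\end{proposition}

\begin{proof}
For $t\geq0$, let $f_t=f+t\,\ell(D)f$. This polynomial has polygon $\Delta$, and
$f_t/t\to\ell(D)f$ as $t\to\infty$. By Lemma~\ref{closed} and
Proposition~\ref{facts}(3), it is enough to assume that $f$ is regular and to show
that every $f_t$ is a regular Harnack polynomial.

First consider an edge polynomial $p(s)$ of $f$, of degree $d$. The corresponding
edge polynomial of $f_t$ is a multiple either of $p$ or of $sp'+\mu p$, where
$\mu>0$ or $\mu<-d$. On the half-line containing the roots of $p$, the function
$|s|^\mu p(s)$ has $d$ distinct zeros and tends to zero at one end. By Rolle's
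theorem it has $d$ distinct critical points. So the edge polynomials of $f_t$ have
simple roots.

Next let $\alpha$ be an interior lattice point, and let $x_\alpha$ maximize
$|x^{-\alpha}f(x)|$ on the closed disk bounded by the oval of $f$ over
$\partial E_\alpha$. The point $x_\alpha$ is inside the oval, and
$x_i\partial_if=\alpha_if$ there. Therefore
\begin{equation}\label{witness}
f_t(x_\alpha)=(1+t\ell(\alpha))f(x_\alpha)\neq0\qquad\text{for all }t\geq0.
\end{equation}

Let $T$ be the set of $t\geq0$ such that $f_t$ is a regular Harnack polynomial
and, for every $\alpha$, its oval of order $\alpha$ surrounds $x_\alpha$. Then
$0\in T$. Under a small perturbation of a regular Harnack polynomial, the ovals
move slightly and keep their orders. So $T$ is open.

Suppose that $t_n\in T$ and $t_n\to t$. The polynomial $f_t$ is Harnack by
Lemma~\ref{closed}. By \eqref{witness}, there is a small open disk
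$U\subset(\R^*)^2$ around $x_\alpha$ on which $f_{t_n}$ has no zeros for large
$n$. This disk lies inside the oval of $f_{t_n}$ of order $\alpha$. Hence
$f_{t_n}$ has no zeros on the domain $\Log^{-1}(\Log U)$, and by Hurwitz's theorem
neither has $f_t$. Winding numbers pass to the limit, so $\Log U$ lies in a hole
of $f_t$ of order $\alpha$. Proposition~\ref{facts}(2) now shows that $f_t$ is
regular. Its oval of order $\alpha$ is close to that of $f_{t_n}$, so it lies in
the quadrant of $x_\alpha$, and therefore surrounds $x_\alpha$. Thus $T$ is closed,
and $T=[0,\infty)$.
\end{proof}

We use the convention that $1/k!=0$ for integers $k<0$.

\begin{corollary}\label{cut}
Let $f$ be Harnack, and let $\ell_1,\dots,\ell_r$ be affine functions with integer
values on $\Z^2$. Then
\[
\sum_\alpha\frac{a_\alpha}{\ell_1(\alpha)!\cdots\ell_r(\alpha)!}\,z^\alpha
\]
is Harnack, provided that its Newton polygon is two-dimensional.
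\end{corollary}

\begin{proof}
It suffices to treat one function $\ell$. For a large integer $m$, apply
Proposition~\ref{rolle} successively to $\ell+m,\ \ell+m-1,\dots,\ell+1$. Each of
these functions is non-negative on the support left by the previous ones. The
effect is to multiply $a_\alpha$ by $(\ell(\alpha)+m)!/\ell(\alpha)!$. Now divide
the coefficient at $\alpha$ by $m!\,m^{\ell(\alpha)}$, which only rescales the
polynomial and its variables. Let $m\to\infty$ and use Lemma~\ref{closed}.
\end{proof}

We call this operation \emph{cutting $f$ by $\ell_1,\dots,\ell_r$}.

\section{The coefficients are strictly log-concave}\label{newton}

Say that $f$ has \emph{full support} if $c_\alpha>0$ at every lattice point of
$\Delta$. We will prove two local inequalities for such polynomials and then put
them together. The next lemma is one direction of \cite[Theorem 27.10]{Nisse}.

\begin{lemma}\label{genusone}
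Let $f$ be Harnack, and suppose that $0$ is the only interior lattice point of
$\Delta$. Then
\[
c_0\geq\min_{x\in\R^2_{>0}}\ \sum_{\beta\neq0}c_\beta x^\beta .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $f$, so we may assume that $f$ is regular and has the
signs of Proposition~\ref{signs}. No nonzero $\beta\in\Delta$ lies in $2\Z^2$,
since $\beta/2$ would be an interior point. Thus
$f=c_0-\sum_{\beta\neq0}c_\beta z^\beta$. Choose $x>0$ with $\Log x\in E_0$. The
four numbers $f(\pm x_1,\pm x_2)$ have the same sign by Lemma~\ref{four}, and
their sum is $4c_0$. Hence $f(x)>0$.
\end{proof}

\begin{proposition}\label{local}
Let $f$ be a Harnack polynomial with full support.
\begin{enumerate}
\item The roots of every line polynomial are real and of one sign. In particular,
$c_\alpha^2>c_{\alpha+u}c_{\alpha-u}$ if $u$ is primitive and
$\alpha\pm u\in\Delta$.
\item Let $u,v$ be a basis of $\Z^2$ and let $w=-u-v$. If $\alpha+u$, $\alpha+v$
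and $\alpha+w$ lie in $\Delta$, then
$c_\alpha^3\geq\frac{27}{8}\,c_{\alpha+u}c_{\alpha+v}c_{\alpha+w}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that the line contains at least two lattice points of $\Delta$.
Cut $f$ by a function that vanishes on the line and is positive somewhere on
$\Delta$. The line polynomial is unchanged and becomes an edge polynomial. Now use
Proposition~\ref{facts}(1) and Newton's inequalities in one variable.

(2) Take $\alpha=0$. Let $\ell_1,\ell_2,\ell_3$ be the affine functions whose
values at $(u,v,w)$ are $(2,1,0)$, $(0,2,1)$ and $(1,0,2)$. They have integer
values, each equals $1$ at the origin, and their sum is $3$. So the origin is the
only lattice point at which all three are positive. Cutting by them leaves $c_0$
unchanged, halves $c_u$, $c_v$ and $c_w$, and produces a polygon to which
Lemma~\ref{genusone} applies. By the inequality of arithmetic and geometric means,
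\[
c_0\geq\min_x\tfrac12(c_ux^u+c_vx^v+c_wx^w)\geq\tfrac32(c_uc_vc_w)^{1/3}.
\qedhere
\]
\end{proof}

The next elementary lemma explains why no other local inequalities are needed. Its
second part will be used in Section~\ref{cells}.

\begin{lemma}\label{lattice}
Let $P$ be a convex lattice polygon.
\begin{enumerate}
\item If $\alpha$ is a lattice point of $P$ other than a vertex, then $P$ contains
either $\alpha\pm u$ for some primitive $u$, or the three points $\alpha+u$,
$\alpha+v$, $\alpha-u-v$ for some basis $u,v$ of $\Z^2$.
\item If $P$ has an interior lattice point then, after an affine automorphism of
$\Z^2$, it contains one of the polygons
\[
\conv(\pm e_1,\pm e_2),\qquad \conv(e_1,e_2,-e_1-e_2),\qquad
\conv(e_1,-e_1\pm e_2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a lattice triangle $pqr$ is minimal under inclusion among the lattice
triangles with $0$ in their interior. Let $x\neq0,p,q,r$ be a lattice point in it.
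If $-x$ were in the open cone spanned by two of the vertices, then these two
vertices and $x$ would form a smaller such triangle. So $x$ is a negative multiple
of a vertex. If there is no such $x$, then any two of $p,q,r$ form a basis of
$\Z^2$, and $p+q+r=0$.

For (1), take $\alpha=0$. If the origin lies strictly between two lattice points of
$P$, the first alternative holds. Otherwise it is interior to a lattice triangle in
$P$, and the preceding paragraph gives the second alternative.

For (2), we may assume that $P$ is minimal among the lattice polygons with an
interior lattice point, and that $0$ is such a point. A minimal set of vectors that
positively spans the plane has three elements, or consists of two pairs on opposite
rays. Hence $P$ is either a triangle $pqr$ or a parallelogram $\conv(\pm u,\pm v)$,
with primitive vertices. In a parallelogram, a further lattice point $x$ in the
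open cone of $u$ and $v$ would give the smaller polygon $\conv(x,-u,-v)$. So $u,v$
is a basis, and we have the first polygon.

A triangle with no lattice points besides $0,p,q,r$ is the second polygon. In the
remaining case we may assume that $-p\in P$. Neither $-q$ nor $-r$ is in $P$, or
else $P$ would contain a parallelogram centered at $0$. So the triangles $0pq$ and
$0pr$ are unimodular, and we may take $p=e_1$, $q=(a,1)$ and $r=(b,-1)$, where
$a+b\leq-2$. If $a+b<-2$, then $-e_1$ is interior to the smaller triangle $0qr$.
Thus $a+b=-2$, and a shear gives the third polygon.
\end{proof}

\begin{theorem}\label{concave}
Every Harnack polynomial has full support. If $\alpha=\sum t_i\beta_i$ expresses a
lattice point as a convex combination of lattice points $\beta_i\neq\alpha$ of
$\Delta$, then
\begin{equation}\label{strict}
c_\alpha>\prod_i c_{\beta_i}^{\,t_i}.
\end{equation}
\end{theorem}

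\begin{proof}
Suppose first that $f$ has full support, and put $\varphi(\alpha)=\log c_\alpha$.
The domains of linearity of the least concave majorant of $\varphi$ subdivide
$\Delta$. The inequalities \eqref{strict} say that every lattice point is a vertex
of this subdivision.

Suppose instead that a cell $P$ contains a lattice point other than its vertices.
On $P$ the majorant is an affine function $L$, and $L-\varphi$ is non-negative and
vanishes at the vertices. So the maximum of $L-\varphi$ on $P\cap\Z^2$ is attained
at a point $\alpha$ that is not a vertex. By Lemma~\ref{lattice}(1) and
Proposition~\ref{local}, the value of $L-\varphi$ at $\alpha$ is strictly less than
the average of its values at two or three lattice points of $P$. This is a
contradiction.

In particular \eqref{strict} holds for regular $f$, by Proposition~\ref{signs}.
Taking limits, its weak form holds for every Harnack polynomial. Choosing the
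$\beta_i$ among the vertices of $\Delta$ shows that every Harnack polynomial has
full support, so the first part of the proof applies to it.
\end{proof}

\section{Each monomial is largest on a region of definite area}\label{cells}

For a lattice point $\alpha\in\Delta$, let
\[
C_\alpha=\{y\in\R^2 \mid c_\alpha e^{\langle\alpha,y\rangle}\geq
c_\beta e^{\langle\beta,y\rangle}\text{ for all }\beta\}.
\]
Theorem~\ref{concave} says that the convex set $C_\alpha$ has nonempty interior. It
is unbounded, and so has infinite area, when $\alpha$ is on the boundary of
$\Delta$. In this section we bound its area from below when $\alpha$ is interior.
We first show that the coefficients cannot be flat in two directions at once.

\begin{lemma}\label{plateau}
Let $f$ be Harnack, and let $P\subset\Delta$ be a convex lattice polygon with an
interior lattice point. Then
$\max_{\beta\in P}c_\beta>1.19\,\min_{\beta\in P}c_\beta$, where $\beta$ ranges
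over lattice points.
\end{lemma}

\begin{proof}
We may assume that $P$ is one of the three polygons of Lemma~\ref{lattice}(2). Cut
$f$ by the four functions $1\pm\beta_1$ and $1\pm\beta_2$. This restricts the
support to the square $[-1,1]^2$ and multiplies $c_\beta$ by
$2^{-|\beta_1|-|\beta_2|}$. By Lemma~\ref{genusone},
\[
\frac{c_0}{\min_{\beta\in P}c_\beta}\geq
\min_x\sum_{0\neq\beta\in P}2^{-|\beta_1|-|\beta_2|}x^\beta .
\]
For the three polygons, the right side equals $2$, $3\cdot16^{-1/3}>1.19$, and
$\sqrt2$ respectively.
\end{proof}

\subsection{A flat row and its neighbors}

Let $B(z)=\sum_{i=0}^db_iz^i=b_d\prod_{l=1}^d(z+r_l)$, where $b_d>0$ and
$0<r_1\leq\dots\leq r_d$. Put
\[
s_l=\min(r_l,1/r_l),\qquad S=\sum_ls_l,\qquad M=b_d\prod_l\max(1,r_l).
\]
Thus $M$ is the Mahler measure of $B$. If the coefficients of $B$ are flat near
their maximum, then $M$ is much smaller than that maximum.

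\begin{lemma}\label{flat}
Suppose that $b_i$ is a largest coefficient of $B$, where $0<i<d$, and let
$\omega=\log(b_i^2/b_{i-1}b_{i+1})$. Then $S\geq1/\omega-1$. If $S\geq20$, then
$M\leq e^{-S/2}b_i$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ be independent $0$-$1$ variables with
$\Pr(\xi_l=1)=1/(1+r_l)$, and let $X$ be their sum. Then $\Pr(X=k)=b_k/B(1)$. Call
the less likely value of $\xi_l$ \emph{rare}, breaking ties arbitrarily. The ratio
of the probabilities of the two values is $s_l$. Switching the value of $\xi_l$
and using the maximality of $b_i$, we get
\[
\Pr(\xi_l\text{ is rare},\ X=i)\leq s_l\Pr(X=i).
\]
So the expected number of rare values, given $X=i$, is at most $S$.

Take an independent copy $(\xi'_l)$ with sum $X'$. On the event $X+X'=2i$, let $2m$
be the number of $l$ with $\xi_l\neq\xi'_l$. Given all the sums $\xi_l+\xi'_l$, the
variable $X-i+m$ is binomial with parameters $2m$ and $1/2$. Since
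$\binom{2m}{m+1}/\binom{2m}{m}=m/(m+1)$, we obtain
\[
e^{-\omega}=\frac{\Pr(X=i+1,\ X'=i-1)}{\Pr(X=X'=i)}
=\mathbb E\Big[\frac{m}{m+1}\ \Big|\ X=X'=i\Big].
\]
Each index with $\xi_l\neq\xi'_l$ carries a rare value in one of the two copies, so
the conditional expectation of $m$ is at most $S$. By Jensen's inequality,
$\omega\geq1-e^{-\omega}\geq1/(1+S)$.

For the second claim, note that $B(1)=M\prod(1+s_l)\geq2^SM$. The variance of $X$
is at most $S$. By Chebyshev's inequality, at most $4\sqrt S+1$ values of $X$ carry
probability at least $3/4$. Hence
\[
b_i\geq\frac{3\cdot2^S}{4(4\sqrt S+1)}\,M,
\]
and the factor in front of $M$ exceeds $e^{S/2}$ when $S\geq20$.
\end{proof}

The next proposition bounds the two rows next to a given row by its Mahler measure,
where log-concavity would only bound them in terms of its coefficients.

\begin{proposition}\label{rows}
Let $f$ be Harnack, and suppose that the lattice points of $\Delta$ on the
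horizontal axis are $(0,0),\dots,(d,0)$. Let $B(z)=\sum c_{(i,0)}z^i$, which has
negative roots by Proposition~\ref{local}. If $S>3$, then for all integers $i,j$,
\[
c_{(i,-1)}\,c_{(j,1)}\leq M^2 .
\]
\end{proposition}

\begin{proof}
Assume that the left side is nonzero. Cutting by $1\pm\beta_2$ leaves the middle
row unchanged, halves the two adjacent rows, and removes the others. So it is
enough to prove that
\[
\mu:=2\sqrt{c_{(i,-1)}c_{(j,1)}}\leq M
\]
when $f$ has just these three rows. By continuity we may assume that $f$ is regular
and has the signs of Proposition~\ref{signs}. Then
\[
f(z,w)=B(-z)-A(z)w^{-1}-C(z)w,
\]
where $A$ and $C$ have positive coefficients. Put $p=(i+j)/2$. The point $(p,0)$
lies in $\Delta$, so $-1<p<d+1$.

Let $(k,0)$ be an interior lattice point, and choose $t,s>0$ with
$\Log(t,s)\in E_{(k,0)}$. By Lemma~\ref{four}, the numbers $f(t,s)$ and $f(t,-s)$
have the same sign. Therefore
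\[
|B(-t)|>A(t)s^{-1}+C(t)s\geq\mu t^p .
\]
On the circle $|z|=t$ we have $|B(-z)|\geq|B(-t)|$. So $B(-z)$ dominates the other
terms of $f$ on the whole torus, and comparing winding numbers shows that exactly
$k$ of the $r_l$ are less than $t$. Consequently
\[
|B(-t)|=\Big(b_d\prod_{l>k}r_l\Big)\,t^k\prod_{l\leq k}\Big(1-\frac{r_l}{t}\Big)
\prod_{l>k}\Big(1-\frac{t}{r_l}\Big),
\]
where the first factor is at most $M$. Writing $S_k^-=\sum_{l\leq k}r_l$ and
$S_k^+=\sum_{l>k}1/r_l$, we conclude that for some $t>0$,
\begin{equation}\label{amplitude}
\mu\leq M\,t^{k-p}\exp\big(-S_k^-/t-tS_k^+\big).
\end{equation}

If $p$ is an integer with $0<p<d$, apply \eqref{amplitude} with $k=p$. If $p$ is $0$
or $d$, use the quadratic line polynomial through $(i,-1)$, $(p,0)$ and $(j,1)$. Its
roots are real and of one sign, so $\mu\leq b_p\leq M$.

Finally suppose that $p=h+\frac12$ with $h\in\Z$. Since
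$3<S\leq S_h^-+1+S_{h+1}^+$, one of $S_h^-$ and $S_{h+1}^+$ exceeds $1$. If
$S_h^->1$, then $0<h<p$. So $(h,0)$ is interior, and \eqref{amplitude} gives
$\mu\leq Mt^{-1/2}e^{-1/t}\leq M$. If $S_{h+1}^+>1$, then $p<h+1<d$. So $(h+1,0)$
is interior, and \eqref{amplitude} gives $\mu\leq Mt^{1/2}e^{-t}\leq M$.
\end{proof}

\subsection{The area bound}

The \emph{lattice width} of a planar convex body $C$ with support function $h$ is
the minimum of $h(u)+h(-u)$ over nonzero $u\in\Z^2$. By a theorem of Fejes T\'oth
and Makai \cite{FM}, a body of lattice width $\omega$ has area at least
$3\omega^2/8$.

\begin{theorem}\label{area}
For every Harnack polynomial and every lattice point $\alpha$ of its Newton polygon,
$\Area(C_\alpha)\geq1/1200$.
\end{theorem}

\begin{proof}
We may assume that $\alpha=0$ is interior. After rescaling $f$ and its variables,
we may also assume that $c_0=1$ is a largest coefficient. Put
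$\delta(\beta)=-\log c_\beta\geq0$, so that
\[
C_0=\{y\mid\langle\beta,y\rangle\leq\delta(\beta)\text{ for all }\beta\}.
\]
Let $h$ be the support function of $C_0$, and let the primitive vector $u$ attain
its lattice width $\omega=h(u)+h(-u)$. If $\omega>1/21$, the area is greater than
$3/(8\cdot21^2)>1/1200$. So assume that $\omega\leq1/21$.

We first claim that $\pm u\in\Delta$ and $\omega=\delta(u)+\delta(-u)$. The vertices
of $C_0$ correspond to the cells at the origin in the subdivision of $\Delta$
induced by $\delta$. By Theorem~\ref{concave}, a cell has no lattice points besides
its vertices. So the two vertices $p,q$ adjacent to the origin in such a cell form a
basis of $\Z^2$. Choosing the cell whose cone contains $u$, we get
\[
u=ap+bq,\qquad h(u)=a\delta(p)+b\delta(q),\qquad a,b\in\Z_{\geq0}.
\]
Do the same for $-u$. Every vector that occurs with a nonzero coefficient in one of
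the two expressions has $\delta\leq\omega$. If these vectors span the plane, then
their convex hull $P$ has the origin in its interior. By Theorem~\ref{concave} we
would have $0\leq\delta\leq\omega$ at all lattice points of $P$, contrary to
Lemma~\ref{plateau}. So the vectors are just $u$ and $-u$, which proves the claim.

Choose coordinates with $u=e_1$, and let $S$ and $M$ belong to the horizontal row
through the origin. Lemma~\ref{flat} gives $S\geq1/\omega-1\geq20$ and
$M\leq e^{-S/2}$.

Let $\beta\in\Delta$ be a lattice point at height $k\geq1$. The triangle
$\conv(e_1,-e_1,\beta)$ contains a lattice point $\beta'$ at height $1$. Indeed, for
$k=1$ we take $\beta'=\beta$, and for $k\geq2$ the section of the triangle at height
$1$ has length $2(k-1)/k\geq1$. By Theorem~\ref{concave},
$\delta(\beta')\leq\delta(\beta)/k+\omega$. So, if $d_+$ is the minimum of $\delta$
at height $1$, then
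\[
\delta(\beta)\geq k(d_+-\omega).
\]
The same argument applies below the axis, with the minimum $d_-$ of $\delta$ at
height $-1$. It follows that $C_0$ contains the vertical segment
\[
\{(0,y)\mid\omega-d_-\leq y\leq d_+-\omega\}.
\]
By Proposition~\ref{rows}, $d_++d_-\geq-2\log M\geq S$. Thus $C_0$ is a convex set of
horizontal width $\omega$ containing a vertical segment of length $S-2\omega$. Its
area is at least
\[
\tfrac12\,\omega(S-2\omega)\geq\tfrac12(1-\omega-2\omega^2)>\tfrac25.
\qedhere
\]
\end{proof}

We now translate our results into the language of dimers. Let $G$ be a finite
bipartite graph embedded in a torus, with disks as faces and with positive edge
weights. Subtracting a fixed perfect matching assigns to each perfect matching a
homology class in $\Z^2$. Let $Z_\alpha$ be the total weight of the matchings of
class $\alpha$, and suppose that the convex hull $\Delta$ of the classes is
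two-dimensional. A \emph{magnetic field} $y\in\R^2$ multiplies $Z_\alpha$ by
$e^{\langle\alpha,y\rangle}$. By \cite{KOS}, the polynomial
$\sum\pm Z_\alpha z^\alpha$ is Harnack for a suitable choice of signs. So
Theorems~\ref{concave} and~\ref{area} give the following.

\begin{corollary}\label{dimers}
The function $\log Z_\alpha$ is strictly concave on $\Delta\cap\Z^2$, in the sense
of \eqref{strict}. Each class in $\Delta$ is the unique most likely class of a
random perfect matching for a set of magnetic fields of area at least $1/1200$.
\end{corollary}

\section{The coefficient arrays of Harnack polynomials}\label{arrays}

Call a function $\psi$ on $\Delta$ \emph{admissible} if it is continuous and convex
and satisfies $\MA(\psi)\geq\pi^2\lambda$ in the interior. For smooth $\psi$, this
inequality reads $\det D^2\psi\geq\pi^2$.

The \emph{surface tension} of $f$ is the Legendre transform
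\[
\sigma_f(x)=\sup_y\big(\langle x,y\rangle-N_f(y)\big).
\]
Let $K$ be the number of lattice points of $\Delta$, and let $W$ be the sum of its
horizontal and vertical widths. Mahler's inequality \cite{Mahler} and the triangle
inequality give
\begin{equation}\label{mahler}
2^{-W}\max_\beta c_\beta e^{\langle\beta,y\rangle}\leq e^{N_f(y)}\leq
K\max_\beta c_\beta e^{\langle\beta,y\rangle}.
\end{equation}
So $\sigma_f$ is finite exactly on $\Delta$. It is convex and lower semicontinuous
on this polygon, and hence continuous. The next lemma is the Monge--Amp\`ere
equation of \cite{KOS}, together with its boundary values.

\begin{lemma}\label{tension}
Let $f$ be Harnack. In the interior of $\Delta$, the measure $\MA(\sigma_f)$ is the
sum of $\pi^2\lambda$ and of point masses $\Area(E_\alpha)$ at the lattice points
$\alpha$.

Number the lattice points of an edge $0,\dots,d$, and let the roots of the edge
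polynomial have absolute values $r_1\leq\dots\leq r_d$. Then $\sigma_f$ is affine
between consecutive lattice points of the edge, and
$\sigma_f(k)=-\log(c_d\,r_{k+1}\cdots r_d)$.
\end{lemma}

\begin{proof}
Let $B$ be a Borel subset of the interior, and let $Y=\partial\sigma_f(B)$. The part
of $Y$ outside the amoeba is the union of the $E_\alpha$ with $\alpha\in B$. By
Definition~\ref{harnack}, the part inside has area
$\pi^2\Area(\partial N_f(Y))$. The set $\partial N_f(Y)$ contains $B$, and its other
points are subgradients at points where $N_f$ is not differentiable. These
subgradients form a null set, because $\MA(N_f)$ is absolutely continuous. So the
part inside has area $\pi^2\Area(B)$.

Suppose that the edge is the subset of $\Delta$ on which $\langle x,\nu\rangle$
attains its maximum $m$, and let $g$ be the sum of the terms of $f$ on this edge. As
$s\to\infty$, the function $N_f(y+s\nu)-sm$ decreases to $N_g(y)$. So on the edge,
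$\sigma_f$ is the Legendre transform of $N_g$. Jensen's formula gives the stated
values.
\end{proof}

In particular $\sigma_f$ is admissible. At the lattice points, the converse holds
exactly.

\begin{proposition}\label{interpolate}
For every admissible $\psi$, there is a Harnack polynomial $f$ with polygon $\Delta$
such that $\sigma_f=\psi$ on $\Delta\cap\Z^2$.
\end{proposition}

\begin{proof}
On an edge with lattice points numbered $0,\dots,d$, put
$r_k=e^{\psi(k)-\psi(k-1)}$, and take the coefficients of
$e^{-\psi(d)}\prod_k(z+r_k)$. The two edges at a vertex $v$ both assign it the
number $e^{-\psi(v)}$. So Theorem~\ref{moduli} provides a family $f_A$ with these
boundary coefficients. Write $\sigma_A$ for the surface tension of $f_A$. The $r_k$
are weakly increasing, so by Lemma~\ref{tension} the restriction of $\sigma_A$ to
$\partial\Delta$ interpolates linearly between the values of $\psi$ at the lattice
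points. In particular $\sigma_A\geq\psi$ on $\partial\Delta$. If $\Delta$ has no
interior lattice points, we are done.

For interior $\alpha$, the value $\sigma_A(\alpha)$ is continuous in $A$. Indeed,
$N_{f_A}$ varies locally uniformly, and \eqref{mahler} confines the relevant $y$ to
a bounded set. Let $m=\max\psi$, and choose $\rho>0$ so that the disk of radius
$\rho$ around each interior lattice point lies in $\Delta$. Since $\sigma_A\leq m$,
every subgradient of $\sigma_A$ at $\alpha$ has length at most
$(m-\sigma_A(\alpha))/\rho$. Hence
\[
A_\alpha\leq\pi\rho^{-2}(m-\sigma_A(\alpha))^2 .
\]
We can therefore choose $R$ so large that $A_\alpha=R$ implies
$\sigma_A(\alpha)<\psi(\alpha)$.

Define a continuous map from $[0,R]^g$ to itself by replacing each $A_\alpha$ with
the point of $[0,R]$ nearest to $A_\alpha+\sigma_A(\alpha)-\psi(\alpha)$. By
Brouwer's theorem it has a fixed point $A$. No coordinate of $A$ equals $R$. So
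$\sigma_A(\alpha)\leq\psi(\alpha)$ for all interior $\alpha$, with equality whenever
$A_\alpha>0$.

Let $\Omega$ be the interior of $\Delta$ with the points where $A_\alpha>0$ removed.
On $\Omega$ we have $\MA(\sigma_A)=\pi^2\lambda\leq\MA(\psi)$, and on
$\partial\Omega$ we have $\sigma_A\geq\psi$. By the comparison principle,
$\sigma_A\geq\psi$ everywhere. So equality holds at all lattice points.
\end{proof}

\begin{theorem}\label{profile}
For every Harnack polynomial $f$ with polygon $\Delta$, there is an admissible
function $\psi$ such that
\begin{equation}\label{sandwich}
K^{-1}e^{-\psi(\alpha)}\leq c_\alpha\leq2^{W}e^{-\psi(\alpha)}
\qquad\text{for all }\alpha\in\Delta\cap\Z^2 .
\end{equation}
Conversely, for every admissible $\psi$, there is a Harnack polynomial with polygon
$\Delta$ that satisfies \eqref{sandwich}.
\end{theorem}

\begin{proof}
By Lemma~\ref{tension} and Proposition~\ref{interpolate}, it suffices to prove
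\eqref{sandwich} for $\psi=\sigma_f$. We have
$e^{-\sigma_f(\alpha)}=\inf_ye^{N_f(y)-\langle\alpha,y\rangle}$. The left inequality
in \eqref{mahler} shows that this infimum is at least $2^{-W}c_\alpha$. By
Theorem~\ref{concave}, we can choose $y\in C_\alpha$. The right inequality in
\eqref{mahler}, at this $y$, shows that the infimum is at most $Kc_\alpha$.
\end{proof}

\begin{corollary}\label{limit}
Let $\psi$ be a continuous function on a lattice polygon $\Delta$. There are Harnack
polynomials $f_n$ with Newton polygons $n\Delta$ such that
\[
\max_{\alpha\in n\Delta\cap\Z^2}\big|\,n^{-2}\log c_\alpha(f_n)+\psi(\alpha/n)\,\big|
\longrightarrow0
\]
if and only if $\psi$ is admissible.
\end{corollary}

\begin{proof}
A function $\psi$ is admissible on $\Delta$ if and only if $n^2\psi(x/n)$ is
admissible on $n\Delta$. For $n\Delta$, both $W$ and $\log K$ are $O(n)$. So
Theorem~\ref{profile} gives the $f_n$ when $\psi$ is admissible.

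Conversely, given the $f_n$, the theorem gives admissible functions $\psi_n$ on
$\Delta$ such that $\psi_n-\psi\to0$ uniformly on $\Delta\cap n^{-1}\Z^2$. On a
compact subset of the interior, convexity on the squares of this grid gives
$\psi_n\leq\psi+o(1)$. The reverse bound follows from
$\psi_n(x)\geq2\psi_n(p)-\psi_n(2p-x)$, where $p$ is a grid point nearest to $x$. So
$\psi_n\to\psi$ locally uniformly in the interior. Hence $\psi$ is convex, and the
inequality $\MA(\psi_n)\geq\pi^2\lambda$ passes to the limit.
\end{proof}

\section{Appendix: the constants in small examples}\label{examples}

The polynomial $3-z-w-1/zw$ is Harnack, with an isolated double point at $(1,1)$.
The ratio in Proposition~\ref{local}(2) equals $27$ for this polynomial, so our
constant $27/8$ is within a factor of $8$ of the best possible. Its region $C_0$ is
a triangle of area $\frac92\log^23\approx5.43$. The best constant in
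Theorem~\ref{area} therefore lies between $1/1200$ and this number. For the Harnack
polynomial $4-z-1/z-w-1/w$, the region $C_0$ is a square of area
$4\log^24\approx7.69$. Both areas are less than $\pi^2$, so the sharp constant of
Corollary~\ref{limit} does not hold at each separate lattice point.

An error of linear order cannot be avoided in the converse part of
Theorem~\ref{profile}. Suppose that $\Delta$ has an edge of lattice length $2d$. By
Theorem~\ref{moduli} and Lemma~\ref{tension}, there is an admissible function $\psi$
that vanishes on this edge. On the other hand, the edge coefficients of any Harnack
polynomial satisfy $c_d\geq\binom{2d}{d}\sqrt{c_0c_{2d}}$. So at one of these three
points, $|\log c_\alpha+\psi(\alpha)|$ is at least $\frac12\log\binom{2d}{d}$.

\end{document}
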